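# A short proof of the Granville–Soundararajan bound for character sums of odd order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Granville and Soundararajan improved the Pólya–Vinogradov inequality by a power of $\log q$ for characters of fixed odd order. We give a short, self-contained proof of their theorem, with a better exponent and an absolute, effective constant. It uses neither the Montgomery–Vaughan bound for exponential sums, nor a mean value theorem for multiplicative functions, nor any information about zeros of $L$-functions. Changing one inequality, and adding the classical lower bound for $L$-functions, gives Goldmakher's exponent.

## 1. Introduction

For a non-principal character $\chi$ modulo $q$, let
$$M(\chi)=\max_t\Big|\sum_{n\le t}\chi(n)\Big|.$$
Pólya and Vinogradov proved that $M(\chi)\ll\sqrt q\log q$. The main theorem of Granville and Soundararajan [GS, Theorem 1] says that if $\chi$ is primitive of odd order $g\ge3$, then
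$$M(\chi)\ll_g\sqrt q\,(\log q)^{1-\delta_g/2+o(1)},\qquad \delta_g=1-\frac g\pi\sin\frac\pi g. \tag{1}$$

### Known results

Goldmakher [Gol] replaced $\delta_g/2$ by $\delta_g$. Lamzouri and Mangerel [LM] refined this to
$$M(\chi)\ll_{g,\varepsilon}\sqrt q\,(\log q)^{1-\delta_g}(\log\log q)^{-1/4+\varepsilon}.$$
Both papers keep the major and minor arc framework of [GS], and add a Halász-type theorem and finer estimates for sums over primes.

Under GRH, Montgomery and Vaughan [MV1] proved that $M(\chi)\ll\sqrt q\log\log q$. For odd order this was improved in [GS], [Gol] and [LM], and the sharp conditional bound is due to Mangerel [Ma]. A 2026 preprint of OpenAI [O] proves that Dirichlet $L$-functions have no zeros in $\operatorname{Re}s>7/8$. Such a half-plane can replace GRH in the argument of [MV1]. That gives a bound stronger than (1), by way of a much deeper theorem. Counting its inputs, the simplest earlier proof of (1) that I know is still the original one.

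### What is new

The contribution of this paper is a simpler proof. It does not set a new record for $M(\chi)$.

**Theorem 1.** *If $\chi$ is a primitive character modulo $q$ of odd order $g\ge3$, then*
$$M(\chi)\ll\sqrt q\,(\log q)^{1-1/g^2}(\log\log q)^4,$$
*with an absolute, effective implied constant.*

Since $\sin t>t-t^3/6$ for $t>0$, we have
$$\frac{\delta_g}2<\frac{\pi^2}{12g^2}<\frac1{g^2}.$$
So Theorem 1 implies (1) at full strength, for every odd $g\ge3$.

The complete proof is in §§2–4. It quotes only Pólya's Fourier expansion, Mertens' estimates, orthogonality of characters and an absolutely convergent Perron integral. No result of [GS] is used. The two proofs compare as follows.

| In the proof in [GS] | Here |
|---|---|
| The Montgomery–Vaughan theorem [MV1] on $\sum f(n)e(n\alpha)$ | Extraction of one prime factor, then Cauchy–Schwarz |
| Major and minor arcs | One argument for all $\alpha$ |
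| Repulsion between characters, Gauss sums of imprimitive characters, evaluation of a main term | Parseval's identity |
| The prime number theorem in progressions | An upper bound from a binomial coefficient |
| A mean value theorem for multiplicative functions | The Euler product |
| A distance computation using equidistribution of primes | $\lvert 1-w^g\rvert\le g\lvert 1-w\rvert$ |

Section 5, which is not needed for Theorem 1, recovers Goldmakher's theorem by the same argument.

### Credit for the ideas

The reduction to twists of $\chi$ by odd characters of small modulus is the idea of [GS], and inequality (5) below is a pointwise form of their triangle inequality. Goldmakher saw that allowing twists by $n^{it}$ removes a factor $1/2$ from the saving.

We extract a prime by Ramaré's identity, in the manner of Matomäki and Radziwiłł [MR]. Applying Cauchy–Schwarz after extracting a prime goes back to Daboussi and Kátai (see [K]). Gou [Gou] recently combined an integral form of Ramaré's identity with the Brun–Titchmarsh inequality and second moments, to prove conjectures of Granville and Lamzouri [GL] on logarithmic exponential sums. Step 3 below uses related tools. The proof of Lemma 3 is Chebyshev's argument, as adapted to progressions by Erdős [E].

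## 2. Notation and reduction

The letter $p$ denotes a prime, $e(\theta)=e^{2\pi i\theta}$, and $\|\theta\|$ is the distance from $\theta$ to the nearest integer. Implied constants in §§2–4 are absolute and effective. We use Mertens' estimates in the form
$$\sum_{p\le t}\frac{\log p}p\ll\log t,\qquad \prod_{p\le t}\Big(1-\frac1p\Big)^{-1}\asymp\log t\qquad(t\ge2).$$

Let $g\ge3$ be odd, and let $K$ be the convex hull of the $g$-th roots of unity. Then $0\in K$, so $K$ is closed under multiplication by numbers in $[0,1]$. Let $\mathcal F$ be the set of completely multiplicative functions $f$ with $f(p)\in K$ for every $p$.

Throughout, $x$ exceeds a large absolute constant and
$$\ell=\log x.$$
Define
$$B=\sup\Big|\sum_{n\le y}\frac{h(n)\psi(n)}n\Big|.$$
The supremum is over all $h\in\mathcal F$, all $0<y\le x$, and all Dirichlet characters $\psi$ of modulus at most $\ell$ that are *odd*, meaning $\psi(-1)=-1$.

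We shall prove two estimates. Lemma 2 says that
$$B\ll\ell^{1-1/g^2}(\log\ell)^2. \tag{2}$$
Proposition 4 says that, for all $f\in\mathcal F$ and all real $\alpha$,
$$\sum_{n\le x}\frac{f(n)\sin(2\pi n\alpha)}n\ll B(\log\ell)^2+\ell^{3/4}\log\ell. \tag{3}$$

**Deduction of Theorem 1.** We may assume that $q$ is large. For primitive $\chi$, Pólya's expansion [MV2, §9.4] states that
$$\sum_{n\le t}\chi(n)=\frac{\tau(\chi)}{2\pi i}\sum_{1\le|n|\le q}\frac{\bar\chi(n)}n\big(1-e(-nt/q)\big)+O(\log q),$$
where $|\tau(\chi)|=\sqrt q$. Since $\chi$ has odd order, $\chi(-1)=1$. Pairing $n$ with $-n$ gives
$$\sum_{n\le t}\chi(n)=\frac{\tau(\chi)}{\pi}\sum_{n\le q}\frac{\bar\chi(n)\sin(2\pi nt/q)}n+O(\log q). \tag{4}$$
Now $\bar\chi\in\mathcal F$ and $3/4<1-1/g^2$. So Theorem 1 follows from (2) and (3) with $x=q$. ∎

## 3. Two lemmas

**Lemma 2.** *The bound (2) holds.*

*Proof.* If $|w|=1$ then $|1-w^g|\le g|1-w|$. Squaring gives $1-\operatorname{Re}w^g\le g^2(1-\operatorname{Re}w)$. Multiplying $w$ by a $g$-th root of unity does not change $w^g$. Taking convex combinations, we obtain
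$$\operatorname{Re}(zw)\le1-\frac1{g^2}+\frac{\operatorname{Re}w^g}{g^2}\qquad(z\in K,\ |w|=1). \tag{5}$$
This also holds for $w=0$.

Let $h\in\mathcal F$, and let $\psi$ be an odd character modulo $r\le\ell$. For $s=\sigma+it$ with $\sigma=1/\ell$, put
$$D(s)=\sum_{n\ge1}\frac{h(n)\psi(n)}{n^{1+s}},\qquad w_p=\psi(p)p^{-it}.$$
The Euler product gives
$$\log|D(s)|=\sum_p\frac{\operatorname{Re}(h(p)w_p)}{p^{1+\sigma}}+O(1). \tag{6}$$
Apply (5) to each term, and compare with the Euler products of $\zeta$ and $L(\cdot,\psi^g)$. This yields
$$|D(s)|\ll\zeta(1+\sigma)^{1-1/g^2}\,\big|L(1+\sigma+igt,\psi^g)\big|^{1/g^2}.$$

Since $g$ is odd, the character $\psi^g$ is odd and therefore non-principal. Every non-principal character $\xi$ modulo $r$ satisfies
$$|L(1+\sigma+it,\xi)|\ll\log\big(r(2+|t|)\big). \tag{7}$$
To see this, bound the terms $n\le r(2+|t|)$ trivially. The remaining terms contribute $O(1)$ by partial summation, because the partial sums of $\xi$ are bounded by $r$.

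As $\zeta(1+\sigma)\ll\ell$ and $(\log g)^{1/g^2}\ll1$, it follows that
$$|D(s)|\ll\ell^{1-1/g^2}\log\big(\ell(2+|t|)\big).$$

Finally, inserting the weight $1-n/y$ changes $\sum_{n\le y}h(n)\psi(n)/n$ by at most $1$. Perron's formula for that weight gives
$$\sum_{n\le y}\frac{h(n)\psi(n)}n=\frac1{2\pi}\int_{-\infty}^{\infty}D(s)\frac{y^s}{s(s+1)}\,dt+O(1). \tag{8}$$
For $y\le x$ we have $|y^s|\le e$, and
$$\int_{-\infty}^\infty\frac{\log(\ell(2+|t|))}{|s(s+1)|}\,dt\ll(\log\ell)^2.$$
This proves (2). ∎

The second lemma is a weak form of the Brun–Titchmarsh inequality, and it needs no sieve.

**Lemma 3.** *If $r\ge2$ and $(b,r)=1$, then*
$$\sum_{\substack{r<p\le x\\ p\equiv b\ (\mathrm{mod}\ r)}}\frac1p\ll\frac{(\log r)(\log\ell)}r.$$

*Proof.* Take $1\le b\le r$. For $j\ge1$ put $N=2^j$ and
$$C=\frac{r^N\,b(b+r)\cdots(b+(N-1)r)}{N!}.$$
This is an integer. Indeed, if $p\nmid r$, then each power $p^i$ divides at least $\lfloor N/p^i\rfloor$ of the factors $b+kr$. If $p\mid r$, then the power of $p$ in $N!$ divides $r^N$. Also $C\le r^{2N}$, because $b+kr\le(k+1)r$.

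Each prime $p\equiv b\pmod r$ in $(rN/2,rN]$ is one of the factors $b+kr$ and exceeds $N$, so it divides $C$. There are therefore at most $2N\log r/\log N$ such primes, and their reciprocals sum to $O((\log r)/(rj))$. Now sum over $1\le j\le\ell/\log2$. ∎

## 4. The main estimate

**Proposition 4.** *The bound (3) holds for every $f\in\mathcal F$ and every real $\alpha$.*

*Proof.* Call the sum $S$. Put $R=\lfloor\ell\rfloor$ and $Q=\exp(\ell^{1/4})$, so that $R<Q<x$. Let $\mathcal P$ be the set of primes in $(R,Q]$.

Choose $r\in\{1,\dots,R\}$ to minimise $\|r\alpha\|$, and let $a$ be an integer nearest to $r\alpha$. Put $Y=\min(x,1/\|r\alpha\|)$, where $1/0=\infty$. Then
$$\Big|\alpha-\frac ar\Big|\le\frac1Y, \tag{9}$$
and, if $Y<x$,
$$\|k\alpha\|\ge\frac1Y\qquad(1\le|k|\le R). \tag{10}$$

**Step 1. Extract a prime.** Let $\Omega(n)$ be the number of prime factors of $n$ in $\mathcal P$, counted with multiplicity, and put
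$$c(m)=\frac{f(m)}{1+\Omega(m)}.$$
Each term of the sum
$$\sum_{\substack{pm=n\\ p\in\mathcal P}}f(p)c(m)$$
equals $f(n)/\Omega(n)$. So this sum always has modulus at most $1$, and it equals $f(n)$ unless $\Omega(n)=0$ or $p^2\mid n$ for some $p\in\mathcal P$. The sum of $1/n$ over these exceptional $n\le x$ is
$$\ll\prod_{\substack{p\le x\\ p\notin\mathcal P}}\Big(1-\frac1p\Big)^{-1}+\sum_{p>R}\frac{\ell}{p^2}\ll\frac{\ell\log R}{\log Q}+1\ll\ell^{3/4}\log\ell.$$
Hence
$$S=\sum_{p\in\mathcal P}\frac{f(p)}p\sum_{m\le x/p}\frac{c(m)\sin(2\pi pm\alpha)}m+O(\ell^{3/4}\log\ell).$$

Extend the inner sum to all $m\le x$. This changes it by $O(\log p)$. Then replace $\alpha$ by $a/r$ in the terms with $m\le Y$. By (9), this changes it by
$$\ll\sum_{m\le Y}\frac1m\min\Big(1,\frac{pm}Y\Big)\ll\log p.$$
The total cost of the two changes is $\ll\sum_{p\le Q}(\log p)/p\ll\ell^{1/4}$. Thus
$$S=\sum_{p\in\mathcal P}\frac{f(p)H(p)}p+T+O(\ell^{3/4}\log\ell), \tag{11}$$
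where
$$H(b)=\sum_{m\le Y}\frac{c(m)\sin(2\pi abm/r)}m,\qquad T=\sum_{Y<m\le x}\frac{c(m)}m\sum_{p\in\mathcal P}\frac{f(p)\sin(2\pi pm\alpha)}p.$$

**Step 2. The terms $m>Y$, by Cauchy–Schwarz.** We show that
$$T\ll\ell^{3/4}. \tag{12}$$
We may assume that $Y<x$, since otherwise $T=0$. Summing a geometric series, and using partial summation and (10), we get
$$\sum_{Y<m\le x}\frac{e(km\alpha)}m\ll\frac1{Y\|k\alpha\|}\le1\qquad(1\le|k|\le R). \tag{13}$$

Split $\mathcal P$ into blocks of length $R$, and put
$$A_j(\theta)=\sum_{\substack{p\in\mathcal P\\ jR<p\le(j+1)R}}\frac{f(p)e(p\theta)}p\qquad(1\le j\le Q).$$
Expand $|A_j|^2$ as a sum over pairs $p,p'$. There are at most $R$ pairs with $p=p'$. There are at most $R^2$ other pairs, and (13) applies to them with $k=\pm(p-p')$. So, for either sign,
$$\sum_{Y<m\le x}\frac{|A_j(\pm m\alpha)|^2}m\ll\frac{R\ell+R^2}{(jR)^2}\ll\frac1{j^2}.$$
Since $\sum_{m\le x}1/m\ll\ell$, the Cauchy–Schwarz inequality gives
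$$|T|\le\sum_\pm\sum_{j\le Q}\sum_{Y<m\le x}\frac{|A_j(\pm m\alpha)|}m\ll\sum_{j\le Q}\frac{\ell^{1/2}}j\ll\ell^{3/4}.$$

**Step 3. The terms $m\le Y$, by Parseval.** We show that
$$\sum_{p\in\mathcal P}\frac{|H(p)|}p\ll B(\log\ell)^2. \tag{14}$$
If $r=1$ then $H$ vanishes on the integers, so assume that $r\ge2$. Regard $H$ as a function on $G=(\mathbb Z/r\mathbb Z)^\times$, and let $\|\cdot\|_2$ be the $L^2$ norm for the uniform probability measure on $G$. Every prime in $\mathcal P$ exceeds $r$, and $r\le\ell$. So Lemma 3 gives
$$\sum_{p\in\mathcal P}\frac{|H(p)|}p\ll\frac{(\log\ell)^2}r\sum_{b\in G}|H(b)|\le(\log\ell)^2\,\frac{\varphi(r)}r\,\|H\|_2. \tag{15}$$

For $0<z\le1$, the function $h_z(m)=f(m)z^{\Omega(m)}$ belongs to $\mathcal F$, and $c(m)=\int_0^1h_z(m)\,dz$. Write $m=uv$, where every prime factor of $u$ divides $r$ and $(v,r)=1$. Then
$$H(b)=\int_0^1\sum_u\frac{h_z(u)}u\,H_{z,u}(b)\,dz,$$
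where
$$H_{z,u}(b)=\sum_{\substack{v\le Y/u\\ (v,r)=1}}\frac{h_z(v)\sin(2\pi aubv/r)}v.$$

Fix $u$. The function $b\mapsto\sin(2\pi aub/r)$ on $G$ is odd and bounded by $1$. Its expansion in characters therefore has the form
$$\sin(2\pi aub/r)=\sum_{\psi\text{ odd}}\gamma_\psi\,\psi(b),\qquad\sum_{\psi\text{ odd}}|\gamma_\psi|^2\le1.$$
Using this with $bv$ in place of $b$, we find
$$H_{z,u}(b)=\sum_{\psi\text{ odd}}\gamma_\psi\Big(\sum_{v\le Y/u}\frac{h_z(v)\psi(v)}v\Big)\psi(b).$$
Each sum in parentheses has modulus at most $B$, so $\|H_{z,u}\|_2\le B$ by Parseval's identity. By the triangle inequality,
$$\|H\|_2\le B\sum_u\frac1u=B\,\frac r{\varphi(r)}.$$
Inserting this in (15) proves (14).

Together, (11), (12) and (14) give (3). ∎

This completes the proof of Theorem 1, and hence of (1).

## 5. Goldmakher's exponent

To improve the exponent we only need to sharpen (5). Proposition 4 is used unchanged. We need one further classical fact: for every $\varepsilon>0$ and every character $\xi$ modulo $r$,
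$$|L(1+\sigma+it,\xi)|\gg_\varepsilon\big(r(2+|t|)\big)^{-\varepsilon}\qquad(\sigma>0,\ t\in\mathbb R). \tag{16}$$
For non-principal $\xi$ this follows from the classical zero-free region and Siegel's theorem [MV2, Theorem 11.4 and Corollary 11.15]. For principal $\xi$ it follows from the bound $1/\zeta(1+\sigma+it)\ll\log(2+|t|)$ [MV2, Theorem 6.7].

**Theorem 5** (Goldmakher [Gol]). *If $\chi$ is a primitive character modulo $q$ of odd order $g\ge3$, then for every $\varepsilon>0$,*
$$M(\chi)\ll_{g,\varepsilon}\sqrt q\,(\log q)^{1-\delta_g+\varepsilon}.$$

*Proof.* We may assume that $\varepsilon<1/2$. The function
$$\Phi(\theta)=\max_{z\in K}\operatorname{Re}(z\,e(\theta))$$
is continuous, has period $1/g$, and equals $\cos2\pi\theta$ for $|\theta|\le1/(2g)$. Direct integration gives its absolutely convergent Fourier series:
$$\Phi(\theta)=1-\delta_g+\sum_{k\ge1}\lambda_k\cos(2\pi gk\theta),\qquad\lambda_k=\frac{2(1-\delta_g)(-1)^{k-1}}{g^2k^2-1}.$$
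So in place of (5) we have
$$\operatorname{Re}(zw)\le1-\delta_g+\sum_{k\ge1}\lambda_k\operatorname{Re}w^{gk}\qquad(z\in K,\ |w|\in\{0,1\}).$$
Insert this in (6). In the notation of Lemma 2, we get
$$\log|D(s)|\le(1-\delta_g)\log\ell+\sum_{k\ge1}\lambda_k\log\big|L(1+\sigma+igkt,\psi^{gk})\big|+O(1).$$

If $k$ is odd, then $\lambda_k>0$ and $\psi^{gk}$ is non-principal, and we use the upper bound (7). If $k$ is even, then $\lambda_k<0$, and we use the lower bound (16). In both cases the $k$-th term is at most
$$|\lambda_k|\Big(\varepsilon\log\big(\ell gk(2+|t|)\big)+O_\varepsilon(1)\Big).$$
Since $|\lambda_k|\le1/(4k^2)$, summing over $k$ gives
$$|D(s)|\ll_{g,\varepsilon}\ell^{1-\delta_g+\varepsilon}(2+|t|)^{\varepsilon}.$$
By (8), $B\ll_{g,\varepsilon}\ell^{1-\delta_g+\varepsilon}\log\ell$. Finally, $1-\delta_g>1-\pi^2/54>3/4$. The theorem now follows from (3) and (4) with $x=q$, after adjusting $\varepsilon$. ∎
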